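\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\iRS}{i_{\rm RS}}

\begin{document}
\title{Rank-one matrix estimation: the replica symmetric formula\\
by interpolation with one extra spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutual information between a random vector and a noisy observation of its
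pairwise products is given, in high dimension, by a one-dimensional variational
formula. One of the two inequalities in this formula follows from a few lines of
Gaussian interpolation. The other has been obtained by spatial coupling, the cavity
method, adaptive interpolation, Hamilton--Jacobi equations, and a decomposition
according to the overlap with the signal. We show that it follows from the same
interpolation as the first, once the variational parameter is treated as one more
spin of the system. The remainder is then a sum of two squares with the right sign.
No concentration result for the interacting model is needed, and the only
fluctuation to be estimated is the variance of a sum of i.i.d.\ scalars. The proof
covers every bounded prior and every noise level, with an explicit error of order
$n^{-1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

In symmetric rank-one matrix estimation, a vector $\bS\in\R^n$ is drawn with i.i.d.\
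components from a known prior $P_0$, and has to be reconstructed from a symmetric
matrix $\bW$ of noisy measurements of the products $S_iS_j$. Different priors lead to
different familiar tasks:
\begin{itemize}
\item \emph{Sparse PCA}: $P_0$ has a large atom at zero.
\item \emph{Sub-matrix localization}: $P_0$ is carried by $\{0,1\}$, and $\bS$ marks
the rows and columns of a hidden block.
\item \emph{Community detection}: $P_0$ has one atom for each of two groups, and the
Gaussian model serves as a proxy for a dense random graph.
\end{itemize}

The information theoretic limits of these tasks are encoded in the limit of
$I(\bS;\bW)/n$. The main theorem of \citep{BDMKZ18}, first presented in
\citep{BDMKLZ16}, identifies this limit with the minimum of the replica symmetric
(RS) potential. The purpose of this paper is to give a short and self-contained
proof of that theorem.

The proof turns on the status of the variational parameter $m$. The interpolation
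method compares the matrix problem with $n$ scalar Gaussian channels whose
signal-to-noise ratio is proportional to $m$. For a fixed $m$ this bounds the mutual
information from above. For the converse one would like $m$ to equal the overlap
between the signal and a posterior sample, which is not known in advance. We let the
system select it: $m$ is integrated over inside the partition function, so that each
replica carries its own value. The resulting extra term in the interpolation
measures the disagreement between the values carried by two replicas. Its sign is
favourable, so it never has to be estimated.

Let us place the argument among the earlier ones. The formula was predicted in
\citep{LKZ15}. Special cases were settled in \citep{KM09,DM14,DAM15}, and the general
upper bound on the mutual information in \citep{KXZ16}, whose proof we reproduce.
The lower bound of \citep{BDMKLZ16,BDMKZ18} combines state evolution for approximate
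message passing (AMP), threshold saturation for a spatially coupled model, and
analytic continuation. The cavity proof of \citep{LM19}, which also reaches unbounded
priors, and the adaptive interpolation of \citep{BM19a,BM19b} both add side
information in order to control the fluctuations of the overlap. The approach of
\citep{Mou18,DM23} uses concentration of the free energy and a uniqueness theory for
a Hamilton--Jacobi equation. Finer finite-size corrections, away from phase
transitions, are studied in \citep{EKJ17}.

The closest work, and the simplest previous proof known to us, is \citep{EK18}. We
borrow two ideas from it. The first is to use the RS bound of \citep{Gue01} outside
the Bayes optimal setting, with a signal term proportional to $m$ and a noise
variance proportional to $|m|$. The second is to discard negative $m$ by a scalar
inequality. In that paper the configurations are cut into thin slices according to
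their overlap with the signal. Gaussian concentration of the constrained free
energies and a maximal inequality reduce the problem to a single slice, where the
interpolation is run. A second concentration argument, over the signal, leads to a
max-min formula, and the scalar inequality is proven by a further interpolation
between priors. The present proof has no slices, no constrained free energy, no
exponential concentration inequality and no max-min formula, and the scalar
inequality is one application of Jensen's inequality. The error also improves, from
$\mathcal O(n^{-1/2}\ln n)$ to $\mathcal O(n^{-1/2})$.

Our tools are classical. The extra spin comes from the Hubbard--Stratonovich
transformation \citep{Hub59}; see \citep{Che14} for a reduction of a spin glass with
ferromagnetic interaction to one in an external field. The interpolation formula is
the one behind the inequalities of \citep{Kah85} and \citep{Gue01}, and comparison
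fields whose amplitude depends on the configuration are familiar from \citep{Gor85}.
What we believe to be new is to interpolate \emph{before} removing the
Hubbard--Stratonovich integral, with the variance of the scalar noise tied to the
integration variable (Proposition~\ref{prop:free}).

Section~\ref{sec:setting} states the results and outlines the proof.
Section~\ref{sec:interp} contains the interpolation and its two applications, and
Section~\ref{sec:scalar} two facts about the scalar channel. The theorem and its
corollary are proven in Sections~\ref{sec:proof} and~\ref{sec:coro}. Two standard
consequences of Bayes' rule are recalled in the appendices.

As for notation, vectors and matrices are in bold, and the signal and the noises are
written in capitals when they are random. The symbol $\E$ averages over them, while
$\langle-\rangle$ is a Gibbs average. Inside a bracket, primed and unprimed variables
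are independent samples (replicas) from the same Gibbs distribution.

\section{Setting and main results}\label{sec:setting}

\subsection{The model}

For a noise variance $\Delta>0$, the observations are
\begin{equation}\label{eq:model}
W_{ij}=\frac{S_iS_j}{\sqrt n}+\sqrt\Delta\,Z_{ij},\qquad 1\le i\le j\le n,
\end{equation}
where the $S_i\sim P_0$ and the $Z_{ij}\sim\mathcal N(0,1)$ are all independent. We
write $v=\E[S^2]$.

\medskip
\noindent\textbf{Assumption 1:} $P_0$ is a probability measure on $[-M,M]$ for some
$M>0$.
\medskip

This is weaker than the hypotheses of \citep{BDMKZ18}, where in addition $P_0$ is
discrete with non-zero mean, the potential has at most three stationary points, and
state evolution is assumed to hold for the coupled model.

\subsection{Main results}

For $E\in[0,v]$ set $\Sigma(E)^{-2}=(v-E)/\Delta$. The RS potential is
\begin{equation}\label{eq:potential}
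\iRS(E;\Delta)=\frac{(v-E)^2+v^2}{4\Delta}
-\E\ln\int dP_0(x)\,
e^{-\frac{x^2}{2\Sigma(E)^2}+x\left(\frac{S}{\Sigma(E)^2}+\frac{Z}{\Sigma(E)}\right)},
\end{equation}
with $S\sim P_0$ and $Z\sim\mathcal N(0,1)$ independent.

\begin{theorem}[RS formula]\label{thm:main}
Under Assumption 1, for every $\Delta>0$,
\[
\lim_{n\to\infty}\frac1nI(\bS;\bW)=\min_{E\in[0,v]}\iRS(E;\Delta).
\]
More precisely, with $\lambda=M^4/\Delta$, we have for all $n\ge1$
\begin{equation}\label{eq:rate}
-\frac{2\sqrt\lambda+3\lambda}{\sqrt n}-\frac{\lambda+\ln(2\sqrt n)}{n}
\ \le\ \frac1nI(\bS;\bW)-\min_{E\in[0,v]}\iRS(E;\Delta)\ \le\ \frac{\lambda}{4n}.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

In particular the limiting mutual information and $\min_E\iRS$ have the same first
point of non-analyticity. This is the identity $\Delta_{\rm opt}=\Delta_{\rm RS}$ of
\citep{BDMKZ18}. The usual consequence for the minimal mean square error (MMSE) also
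follows.

\begin{corollary}[Matrix MMSE]\label{cor:mmse}
The function $\Delta\mapsto\min_{E\in[0,v]}\iRS(E;\Delta)$ is differentiable outside
an at most countable set. Wherever it is differentiable, the minimizer $E_0$ is
unique and
\[
\lim_{n\to\infty}\frac1{n^2}\,
\E\bigl\|\bS\bS^{\intercal}-\E[\bS\bS^{\intercal}\mid\bW]\bigr\|_{\rm F}^2
=v^2-(v-E_0)^2 .
\]
\end{corollary}
\begin{proof}
See Section~\ref{sec:coro}.
\end{proof}

The results of \citep{BDMKZ18} on AMP and on the spatially coupled model are neither
used nor reproven here.

\subsection{Reformulation as a planted spin glass}

The change of units $(\bS,\bW,E,\Delta)\to(\bS/M,\bW/M^2,E/M^2,\Delta/M^4)$ preserves
the mutual information, the potential and $\lambda$. \emph{From now on $M=1$ and
$\lambda=1/\Delta$.} Let $P=P_0^{\otimes n}$, and for $\bx,\bx'\in[-1,1]^n$ define
\[
\bu(\bx)=\sqrt{\lambda/n}\,(x_ix_j)_{i\le j},\qquad
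K(\bx,\bx')=\bu(\bx)\cdot\bu(\bx'),\qquad
q(\bx,\bx')=\frac{\bx\cdot\bx'}{n}.
\]
The model \eqref{eq:model} reads $\sqrt\lambda\,\bW=\bu(\bS)+\bZ$. The kernel $K$ and
the overlap $q$ are related by
$K=\frac{n\lambda}2q^2+\frac\lambda{2n}\sum_i(x_ix_i')^2$, so that
\begin{equation}\label{eq:kernel}
\frac{n\lambda}{2}\,q^2\ \le\ K\ \le\ \frac{n\lambda}{2}\,q^2+\frac\lambda2 .
\end{equation}
The average log-partition function of the posterior is
\begin{equation}\label{eq:F}
F_n=\E\ln\int dP(\bx)\,e^{\bZ\cdot\bu(\bx)-\frac12\|\bu(\bx)\|^2+K(\bx,\bS)}.
\end{equation}
The first term in the exponent is a Sherrington--Kirkpatrick Hamiltonian, and the
last is a ferromagnetic attraction towards $\pm\bS$. By Appendix~\ref{app:mi},
\begin{equation}\label{eq:IF}
I(\bS;\bW)=\frac{n\lambda v^2}{4}-F_n+c,\qquad 0\le c\le\frac\lambda4 .
\end{equation}

On the scalar side, define for $m\in\R$ of either sign
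\begin{gather}
\ell_m(s,z)=\ln\int dP_0(x)\,
e^{\sqrt{\lambda|m|}\,zx-\frac12\lambda|m|x^2+\lambda m sx},\label{eq:ell}\\
\psi(m)=\E\,\ell_m(S,Z),\qquad
\phi(m)=\psi(m)-\frac{\lambda m^2}{4},\qquad
\phi_*=\max_{m\in[0,v]}\phi(m).\nonumber
\end{gather}
For $m\in[0,v]$ we have $\iRS(v-m;\Delta)=\lambda v^2/4-\phi(m)$, and therefore
\begin{equation}\label{eq:minRS}
\min_{E\in[0,v]}\iRS(E;\Delta)=\frac{\lambda v^2}{4}-\phi_* .
\end{equation}

\subsection{Road map of the proof}

By \eqref{eq:IF} and \eqref{eq:minRS}, the task is to compare $F_n$ with $n\phi_*$. We
apply one interpolation formula twice. With $m$ fixed it gives $F_n\ge n\phi(m)$
(Proposition~\ref{prop:fixed}). With $m$ as a spin it gives
\[
F_n\le\E\ln\int_{-1}^1dm\,e^{n\phi(m)+\xi(m)}+\mathcal O(\ln n),
\]
where $\xi(m)$ is a sum of $n$ centered i.i.d.\ variables
(Proposition~\ref{prop:free}). It then suffices to check that $\phi\le\phi_*$
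everywhere (Lemma~\ref{lem:range}) and that $\E\max\xi=\mathcal O(\sqrt n)$
(Lemma~\ref{lem:fluct}).

\section{Comparison with the scalar channel}\label{sec:interp}

\subsection{A generic interpolation}

Let $\nu$ be a finite non-zero measure on a space $\Omega$. For bounded measurable
maps $\bu_a:\Omega\to\R^{d_a}$ and $b_a:\Omega\to\R$, where $a\in\{0,1\}$, put
\[
\Phi_a=\E\ln\int d\nu(\sigma)\,
e^{\bG_a\cdot\bu_a(\sigma)-\frac12\|\bu_a(\sigma)\|^2+b_a(\sigma)},
\qquad K_a(\sigma,\sigma')=\bu_a(\sigma)\cdot\bu_a(\sigma'),
\]
where $\bG=(\bG_0,\bG_1)$ is a standard Gaussian vector in $\R^{d_0+d_1}$. For
$t\in[0,1]$ let $\bu^{(t)}=(\sqrt{1-t}\,\bu_0,\sqrt t\,\bu_1)$ and
\[
H_t=\bG\cdot\bu^{(t)}-\tfrac12\|\bu^{(t)}\|^2+(1-t)b_0+tb_1 .
\]
The bracket $\langle-\rangle_t$ refers to the probability measure proportional to
$e^{H_t}d\nu$.

\begin{lemma}[Sum rule]\label{lem:interp}
We have
\begin{equation}\label{eq:sumrule}
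\Phi_1-\Phi_0=\int_0^1dt\;
\E\Bigl\langle(b_1-b_0)(\sigma)-\tfrac12(K_1-K_0)(\sigma,\sigma')\Bigr\rangle_t .
\end{equation}
\end{lemma}
\begin{proof}
The function $t\mapsto\E\ln\int e^{H_t}d\nu$ goes from $\Phi_0$ to $\Phi_1$. Since
$\bu_a$ and $b_a$ are bounded, dominated convergence shows that it is continuous on
$[0,1]$, with derivative for $0<t<1$
\[
\E\Bigl\langle\frac{\bG_1\cdot\bu_1(\sigma)}{2\sqrt t}
-\frac{\bG_0\cdot\bu_0(\sigma)}{2\sqrt{1-t}}
-\tfrac12(K_1-K_0)(\sigma,\sigma)+(b_1-b_0)(\sigma)\Bigr\rangle_t .
\]
Gaussian integration by parts gives
\[
\E\langle\bG_1\cdot\bu_1(\sigma)\rangle_t
=\sqrt t\;\E\langle K_1(\sigma,\sigma)-K_1(\sigma,\sigma')\rangle_t ,
\]
and likewise for $\bG_0$ with $\sqrt{1-t}$ and $K_0$. The terms evaluated at
$(\sigma,\sigma)$ cancel, leaving the integrand of \eqref{eq:sumrule}.
\end{proof}

We call \emph{Bayes optimal} the case $\Omega=[-1,1]^n$, $\nu=P$,
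$b_a=K_a(\cdot,\bS)$, with $\bS\sim P$ independent of $\bG$. Then
$H_t=\bY\cdot\bu^{(t)}-\frac12\|\bu^{(t)}\|^2$ with $\bY=\bu^{(t)}(\bS)+\bG$, so
$\langle-\rangle_t$ is the posterior average given $\bY$. By the Nishimori identity
(Appendix~\ref{app:nishi}) the pairs $(\bx,\bS)$ and $(\bx,\bx')$ have the same law.
Averaged over $\bS$, the sum rule becomes
\begin{equation}\label{eq:bayes}
\E\Phi_1-\E\Phi_0=\frac12\int_0^1dt\;
\E\bigl\langle(K_1-K_0)(\bx,\bx')\bigr\rangle_t .
\end{equation}
The kernels enter \eqref{eq:sumrule} and \eqref{eq:bayes} with opposite signs. This
is why the same computation can produce both bounds.

\subsection{Applications}

We begin with the bound of \citep{KXZ16}.

\begin{proposition}[$m$ as a parameter]\label{prop:fixed}
For every $m\ge0$ we have $F_n\ge n\phi(m)$.
\end{proposition}
\begin{proof}
Use \eqref{eq:bayes} with $\bu_1=\bu$ and $\bu_0(\bx)=\sqrt{\lambda m}\,\bx$. Then
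$\E\Phi_1=F_n$ and $\E\Phi_0=n\psi(m)$, while by \eqref{eq:kernel}
\[
\tfrac12(K_1-K_0)\ge\frac{n\lambda}{4}(q^2-2mq)\ge-\frac{n\lambda m^2}{4}.\qedhere
\]
\end{proof}

The second application is the main step of the paper. With $Z_1,\dots,Z_n$ i.i.d.\
standard Gaussians independent of $\bS$, let
\[
\xi(m)=\sum_{i=1}^n\bigl(\ell_m(S_i,Z_i)-\psi(m)\bigr).
\]

\begin{proposition}[$m$ as a spin]\label{prop:free}
We have
\[
F_n\le\lambda+\ln\sqrt n+\E\ln\int_{-1}^1dm\,e^{n\phi(m)+\xi(m)} .
\]
\end{proposition}
\begin{proof}
Condition on $\bS=\bs$. For $y\in[-1,1]$, the points of $[-1,1]$ within distance
$n^{-1/2}$ of $y$ form an interval of length at least $n^{-1/2}$. Hence
\[
1\le e^{\lambda/2}\sqrt n\int_{-1}^1dm\,e^{-\frac{n\lambda}{2}(m-y)^2}.
\]
Take $y=q(\bx,\bs)$ and multiply by the bound
$e^{K(\bx,\bs)}\le e^{\lambda/2+n\lambda y^2/2}$ from \eqref{eq:kernel}. This gives
\begin{equation}\label{eq:HS}
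e^{K(\bx,\bs)}\le e^{\lambda}\sqrt n\int_{-1}^1dm\,
e^{\lambda m\,\bx\cdot\bs-\frac{n\lambda}{2}m^2}.
\end{equation}

Now apply Lemma~\ref{lem:interp} to the configurations
$\sigma=(\bx,m)\in[-1,1]^{n+1}$, with $d\nu=dP(\bx)\,dm$ and
\begin{align*}
\bu_1(\sigma)&=\bu(\bx), &
b_1(\sigma)&=\lambda m\,\bx\cdot\bs-\frac{n\lambda}{2}m^2,\\
\bu_0(\sigma)&=\sqrt{\lambda|m|}\,\bx, &
b_0(\sigma)&=\lambda m\,\bx\cdot\bs-\frac{n\lambda}{4}m^2 .
\end{align*}
Inserting \eqref{eq:HS} in \eqref{eq:F} shows that
$F_n\le\lambda+\ln\sqrt n+\E\Phi_1$. In $\Phi_0$ the integral over $\bx$ factorizes at
fixed $m$, so by \eqref{eq:ell}
\[
\E\Phi_0=\E\ln\int_{-1}^1dm\,e^{\sum_i\ell_m(S_i,Z_i)-\frac{n\lambda}{4}m^2}
=\E\ln\int_{-1}^1dm\,e^{n\phi(m)+\xi(m)} .
\]

It remains to see that $\Phi_1\le\Phi_0$ for each $\bs$. For two replicas $(\bx,m)$
and $(\bx',m')$ write $q=q(\bx,\bx')$. We have
\[
b_1-b_0=-\frac{n\lambda}4m^2,\qquad K_1\ge\frac{n\lambda}2q^2,\qquad
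K_0=n\lambda\sqrt{|mm'|}\,q .
\]
Since $\langle m^2\rangle_t=\frac12\langle m^2+m'^2\rangle_t$, the integrand of
\eqref{eq:sumrule} is at most
\begin{equation}\label{eq:squares}
-\frac{n\lambda}{4}\,\E\Bigl\langle m^2+q^2-2\sqrt{|mm'|}\,q\Bigr\rangle_t
=-\frac{n\lambda}{4}\,\E\Bigl\langle\bigl(q-\sqrt{|mm'|}\bigr)^2
+\tfrac12\bigl(|m|-|m'|\bigr)^2\Bigr\rangle_t ,
\end{equation}
which is non-positive.
\end{proof}

\begin{remark}
The enlarged system is not Bayes optimal, and the last proof makes no use of the
Nishimori identity. Nor does it require the two squares in \eqref{eq:squares} to be
small. For this reason first order phase transitions need no separate treatment.
\end{remark}

\section{Two properties of the scalar channel}\label{sec:scalar}

The extra spin ranges over $[-1,1]$, whereas the RS formula only involves $[0,v]$.
The first lemma shows that this makes no difference.

\begin{lemma}\label{lem:range}
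For all $m\in\R$ we have $\phi(m)\le\phi_*$.
\end{lemma}
\begin{proof}
Let $m\ge0$ and $Y=\sqrt{\lambda m}\,S+Z$. The density of $Y$ with respect to the
standard Gaussian measure is
$L(y)=\int dP_0(x)\,e^{\sqrt{\lambda m}\,yx-\lambda mx^2/2}$. By \eqref{eq:ell},
$\ell_m(S,Z)=\ln L(Y)$ and $\ell_{-m}(S,-Z)=\ln L(-Y)$. Jensen's inequality gives
\[
\psi(-m)-\psi(m)=\E\ln\frac{L(-Y)}{L(Y)}\le\ln\E\,\frac{L(-Y)}{L(Y)}
=\ln\E\,L(-Z)=0 .
\]
Thus $\phi(-m)\le\phi(m)$, and only the case $m>v$ is left. Use \eqref{eq:bayes} with
$n=1$, $\bu_1(x)=\sqrt{\lambda m}\,x$ and $\bu_0(x)=\sqrt{\lambda v}\,x$. Each replica
has law $P_0$ under $\E\langle-\rangle_t$, so $\E\langle xx'\rangle_t\le v$ by
Cauchy--Schwarz. Therefore
\[
\psi(m)-\psi(v)\le\frac{\lambda(m-v)v}{2}\le\frac{\lambda(m^2-v^2)}{4},
\]
that is, $\phi(m)\le\phi(v)\le\phi_*$.
\end{proof}

\begin{lemma}\label{lem:fluct}
We have $\E\max_{|m|\le1}\xi(m)\le(2\sqrt\lambda+3\lambda)\sqrt n$.
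\end{lemma}
\begin{proof}
The function $m\mapsto\ell_m(s,z)$ is continuous, vanishes at $0$, and is continuously
differentiable elsewhere. Its derivative is a Gibbs average of the derivative of the
exponent in \eqref{eq:ell}. As $|x|,|s|\le1$,
\[
|\partial_m\ell_m(s,z)|\le\frac{\sqrt\lambda\,|z|}{2\sqrt{|m|}}+\frac{3\lambda}{2}.
\]
This bound allows us to differentiate $\psi$ under the expectation for $m\neq0$. So
$\partial_m\xi(m)$ is a sum of $n$ centered i.i.d.\ variables, and
$\E|\partial_m\xi(m)|\le\bigl(n\,\E[(\partial_m\ell_m(S,Z))^2]\bigr)^{1/2}$. Since
$\xi$ is continuous and $\xi(0)=0$,
\[
\E\max_{|m|\le1}\xi(m)\le\int_{-1}^1dm\,\E|\partial_m\xi(m)|
\le\sqrt n\int_{-1}^1dm\,
\Bigl(\frac{\sqrt\lambda}{2\sqrt{|m|}}+\frac{3\lambda}{2}\Bigr)
=(2\sqrt\lambda+3\lambda)\sqrt n .\qedhere
\]
\end{proof}

\section{Proof of the replica symmetric formula (Theorem \ref{thm:main})}
\label{sec:proof}

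By Lemma~\ref{lem:range}, the integral in Proposition~\ref{prop:free} is at most
$2\exp(n\phi_*+\max_{|m|\le1}\xi(m))$. We bound the expected maximum by
Lemma~\ref{lem:fluct}, and optimize Proposition~\ref{prop:fixed} over $m\in[0,v]$. This
yields
\[
0\le F_n-n\phi_*\le(2\sqrt\lambda+3\lambda)\sqrt n+\lambda+\ln(2\sqrt n).
\]
By \eqref{eq:IF} and \eqref{eq:minRS},
\[
\frac1nI(\bS;\bW)-\min_{E\in[0,v]}\iRS(E;\Delta)=\frac{c-(F_n-n\phi_*)}{n},
\qquad 0\le c\le\frac\lambda4 ,
\]
and \eqref{eq:rate} follows.\qed

\section{Proof of Corollary \ref{cor:mmse}}\label{sec:coro}

We use the I-MMSE relation of \citep{GSV05}: if $\mathbf U$ is a square integrable
random vector, $\bG$ an independent standard Gaussian vector and
$\bY=\sqrt\lambda\,\mathbf U+\bG$, then
\[
\frac{d}{d\lambda}I(\mathbf U;\bY)=\frac12\,\E\|\mathbf U-\E[\mathbf U\mid\bY]\|^2 ,
\]
and the right side is non-increasing in $\lambda$. Take
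$\mathbf U=(S_iS_j/\sqrt n)_{i\le j}$. Then $i_n(\lambda)=I(\bS;\bW)/n$ is concave and
\[
i_n'(\lambda)=\frac1{4n^2}\,
\E\bigl\|\bS\bS^{\intercal}-\E[\bS\bS^{\intercal}\mid\bW]\bigr\|_{\rm F}^2
+\mathcal O(1/n),
\]
where the error comes from the diagonal entries. By Theorem~\ref{thm:main}, $i_n$
converges pointwise to $i(\lambda)=\min_E\iRS(E;1/\lambda)$. Hence $i$ is concave, it
is differentiable outside an at most countable set, and
$i_n'(\lambda_0)\to i'(\lambda_0)$ at each point $\lambda_0$ of differentiability.

At such a point let $E_0$ be any minimizer, and put $r=\lambda_0(v-E_0)$. The quantity
$\psi(m)$ depends on $(\lambda,m)$ only through $\lambda m$; call $\psi_r$ its value
when $\lambda m=r$. Lemma~\ref{lem:range} with $m=r/\lambda$, together with
\eqref{eq:minRS}, gives
\[
i(\lambda)\le\frac{\lambda v^2}{4}+\frac{r^2}{4\lambda}-\psi_r
\qquad\text{for all }\lambda>0,
\]
with equality at $\lambda_0$. The two sides therefore have the same derivative there:
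$4i'(\lambda_0)=v^2-(v-E_0)^2$. This determines $E_0\in[0,v]$ uniquely and identifies
the limit of the MMSE.\qed

\appendix

\section{Mutual information and free energy}\label{app:mi}

Let $\bY=\sqrt\lambda\,\bW=\bu(\bS)+\bZ$. Given $\bS=\bx$, its density with respect to
the standard Gaussian measure is
$p(\mathbf y|\bx)=e^{\mathbf y\cdot\bu(\bx)-\|\bu(\bx)\|^2/2}$. Consequently
\[
I(\bS;\bW)=\E\ln p(\bY|\bS)-\E\ln\int dP(\bx)\,p(\bY|\bx)
=\tfrac12\E\|\bu(\bS)\|^2-F_n .
\]
Separating the diagonal terms,
\[
\tfrac12\E\|\bu(\bS)\|^2
=\frac{\lambda}{2n}\Bigl(\frac{n(n-1)}{2}v^2+n\E[S^4]\Bigr)
=\frac{n\lambda v^2}{4}+c,\qquad c=\frac\lambda4\bigl(2\E[S^4]-v^2\bigr).
\]
As $|S|\le1$ we have $v^2\le\E[S^4]\le v$, so
$0\le c\le\frac\lambda4(2v-v^2)\le\frac\lambda4$. This proves \eqref{eq:IF}.

\section{Nishimori identity}\label{app:nishi}

Let $\bY=\bu^{(t)}(\bS)+\bG$ with $\bS\sim P$. Its likelihood has the form given in
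Appendix~\ref{app:mi}, so by Bayes' rule the law of $\bS$ given $\bY$ is proportional
to $e^{\bY\cdot\bu^{(t)}(\bx)-\|\bu^{(t)}(\bx)\|^2/2}\,dP(\bx)$. If $\bx,\bx'$ are
fresh independent samples from this law, then $\bS,\bx,\bx'$ are i.i.d.\ conditionally
on $\bY$. Thus for every bounded measurable $g$,
\[
\E\langle g(\bx,\bS)\rangle_t=\E\langle g(\bx,\bx')\rangle_t ,
\]
and each replica has law $P$ under $\E\langle-\rangle_t$.

\end{document}
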